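# Near log-convexity of measured heat via layered walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a symmetric matrix with nonnegative entries, let $u,v$ be nonnegative unit vectors, and put $m_t=\langle v,S^tu\rangle$. Sağlam proved that for every $\varepsilon>0$ there is a $\delta>0$ such that each $t\ge2$ satisfies $m_{t+2}\ge t^{1-\varepsilon}m_t^{1+2/t}$ or $m_{t+2}m_{t-2}\ge\delta m_t^2$. We give a short elementary proof, consisting of one application of Hölder's inequality and one linear induction. It yields the stronger statement

$$m_t\le 2\sqrt{m_{t-2}\,m_{t+2}}+\Big(\frac{m_{t+2}}{t}\Big)^{t/(t+2)},$$

which removes the loss of $t^{\varepsilon}$ and holds with equality on a path.

## 1 Introduction

Let $\Omega$ be a finite set, $S\colon\Omega\times\Omega\to\mathbb R_+$ a symmetric matrix, and $u,v\colon\Omega\to\mathbb R_+$ vectors of Euclidean norm $1$. If $u$ is an initial distribution of heat and $S$ describes one step of diffusion, then

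$$m_t:=\langle v,S^tu\rangle$$

is the reading of the sensor $v$ at time $t$. Sağlam [Sağ18] showed that these readings are close to log-convex along each parity. From this he derived tight $\Omega(k\log k)$ lower bounds for the $k$-Hamming distance problem and for testing $k$-linearity. We give a simpler proof of his theorem for the full range of its parameters.

### 1.1 The bounds on $m_t$

There are two inequalities in [Sağ18]. The first settled questions of Blakley and Dixon [BD66] and of Erdős and Simonovits [ES82].

**Theorem 1.1** ([Sağ18, Theorem 1.3]). *If $k>t\ge1$ have the same parity, then $m_k^t\ge m_t^k$.*

Log-convexity itself, $m_{t-2}m_{t+2}\ge m_t^2$, can fail. Take $S$ to be the adjacency matrix of a path with $t$ edges, and $u,v$ to be the indicators of its two ends. Then

$$m_{t-2}=0,\qquad m_t=1,\qquad m_{t+2}=t. \tag{1}$$

Here Theorem 1.1 holds with a factor of $t$ to spare. The main theorem of [Sağ18] says that a serious failure of log-convexity always brings nearly this gain.

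**Theorem 1.2** ([Sağ18, Theorem 1.4]). *For every $\varepsilon>0$ there is a $\delta>0$ such that, for all $S,u,v$ and all $t\ge2$,*

$$\frac{m_{t+2}}{m_t^{1+2/t}}\ge\min\Big\{t^{1-\varepsilon},\ \delta\,\frac{m_t^{1-2/t}}{m_{t-2}}\Big\}.$$

To cover zero denominators, we read this as saying that $m_{t+2}\ge t^{1-\varepsilon}m_t^{1+2/t}$ or $m_{t+2}m_{t-2}\ge\delta m_t^2$. We deduce it from the following inequality.

**Theorem 1.3.** *For all $t\ge2$ and $K>0$,*

$$m_t\le K\,m_{t-2}+\frac{m_{t+2}}K+\Big(\frac{m_{t+2}}t\Big)^{t/(t+2)}. \tag{2}$$

*Consequently, for $0<\delta<1/4$,*

$$m_{t+2}m_{t-2}<\delta m_t^2\quad\Longrightarrow\quad m_{t+2}\ge(1-2\sqrt\delta)^2\;t\;m_t^{1+2/t}. \tag{3}$$

For instance, $t^{1-\varepsilon}$ in Theorem 1.2 may be replaced by $t/4$, with $\delta=1/16$. Example (1) shows that the order $t$ is best possible, and it gives equality in (2) in the limit $K\to\infty$.

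The proof imitates this example. On the path, a walk of length $t+2$ between the ends takes exactly one backward step, and the $t$ possible positions of that step give different walks. For general $S$ we find sets $V_0,\dots,V_t\subseteq\Omega$ that play the role of the vertices of the path. They satisfy $V_i\cap V_{i+2}=\emptyset$, and the walks passing through them in order account for all of $m_t$ except at most $Km_{t-2}+m_{t+2}/K$ (Lemma 4.1). Hölder's inequality then bounds the weight of the walks with one backward step from below (Lemma 3.1).

### 1.2 Related work on $m_t$

The case $t=1$, $u=v$ of Theorem 1.1 is classical [MS59, BR65], and Pate [Pat12] treated $t=1$ with $u\ne v$. Sağlam's proof for all $t$ is information theoretic. It inserts a backward step at a random time into a conditioned random walk. Blekherman and Raymond [BR23] gave a simpler proof for walk counts in graphs, using the same $t$ ways of stepping back together with the entropy linear program of Kopparty and Rossman [KR11]. Wilson [Wil26] uses related entropy arguments to characterize a family of inequalities between products of walk counts. These later works do not address Theorem 1.2, and we know of no proof of it other than Sağlam's.

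That proof splits into cases according to the mutual information between the lengthened walk and the time of its backward step. When this information is small, it builds two further mixtures of walks, of lengths $t+2$ and $t-2$, and bounds their divergences using a second mutual information estimate. The arXiv version carries this out for $\varepsilon>7/8$ and defers smaller $\varepsilon$ to a full version.

Two ideas below are Sağlam's: inserting one backward step, and gaining a factor of $t$ when its position can be recognized. Lemma 3.1 is a layered form of the entropy computation in [Sağ18, BR23], recast as a single use of Hölder's inequality. For $t=1$ and constant $u,v$ it is the inequality of Atkinson, Watterson and Moran [AWM60]. The new ingredient is Lemma 4.1, which makes the position of the backward step recognizable with certainty and replaces the whole mutual information analysis. Our proofs use none of the results cited above.

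## 2 Preliminaries

Inequalities and products of vectors are coordinatewise, $\mathbf 1_V$ is the indicator of $V$, and $\operatorname{supp}f=\{p:f(p)>0\}$. A *walk of length $s$* is any sequence $x=(x_0,\dots,x_s)\in\Omega^{s+1}$. Its *weight* is

$$w(x):=u(x_0)\,S(x_0,x_1)\cdots S(x_{s-1},x_s)\,v(x_s).$$

The walks of length $s$ have total weight $m_s$.

Our proofs of the inequalities use only $\|u\|_2,\|v\|_2\le1$. They therefore extend to countable $\Omega$ whenever the $m_s$ are finite: restrict $S,u,v$ to finite sets increasing to $\Omega$ and apply monotone convergence.

We use Hölder's inequality in the following form. If $w,g_1,\dots,g_r$ are positive functions on a nonempty finite set $P$ and $g_1\cdots g_r=1$, then

$$\Big(\sum_{x\in P}w(x)\Big)^r\le\prod_{\ell=1}^r\ \sum_{x\in P}w(x)g_\ell(x), \tag{4}$$

with equality if and only if every $g_\ell$ is constant.

## 3 Monotonicity of $t\mapsto m_t^{1/t}$ along each parity

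### 3.1 Layered walks

Fix $t\ge1$ and arbitrary sets $V_0,\dots,V_t\subseteq\Omega$, called *layers*. A walk of length $t$ is *layered* if it lies in $V_0\times\dots\times V_t$. Let $M$ be the total weight of the layered walks. Define

$$a_0=\mathbf 1_{V_0}u,\quad a_i=\mathbf 1_{V_i}\,Sa_{i-1},\qquad\qquad b_t=\mathbf 1_{V_t}v,\quad b_{i-1}=\mathbf 1_{V_{i-1}}\,Sb_i\qquad(1\le i\le t).$$

Thus $a_i(p)$ sums the weights of the initial segments through $V_0,\dots,V_i$ that end at $p$. Likewise $b_i(p)$ sums the weights of the final segments through $V_i,\dots,V_t$ that start at $p$. It follows that:

- $M=\langle v,a_t\rangle$;
- the layered walks with $x_i=p$ have total weight $a_i(p)b_i(p)$;
- the layered walks with $(x_{j-1},x_j)=(p,q)$ have total weight $a_{j-1}(p)S(p,q)b_j(q)$.

### 3.2 Walks with one backward step

For $1\le j\le t$, consider the set of walks of length $t+2$

$$\mathcal W_j:=(V_0\times\dots\times V_j)\times(V_{j-1}\times\dots\times V_t).$$

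Splitting such a walk at its step from $q\in V_j$ to $p\in V_{j-1}$ shows that $\mathcal W_j$ has total weight

$$W_j=\sum_{p,q}a_j(q)\,S(q,p)\,b_{j-1}(p).$$

**Lemma 3.1.** *For any layers, $M^{t+2}\le W_1W_2\cdots W_t$.*

*Proof.* We may assume $M>0$. Let $P$ be the set of layered walks of positive weight. For $x\in P$ the numbers $a_i(x_i)$ and $b_i(x_i)$ are positive, so we can put $\varphi_i(x)=a_i(x_i)/b_i(x_i)$. Apply (4) to the $t+2$ functions

$$\varphi_0,\quad\frac{\varphi_1}{\varphi_0},\quad\dots,\quad\frac{\varphi_t}{\varphi_{t-1}},\quad\frac1{\varphi_t},$$

whose product is $1$. The left side of (4) is $M^{t+2}$. On the right side, grouping walks by their first or last state gives

$$\sum_Pw\,\varphi_0=\sum_{p:\,a_0(p)b_0(p)>0}a_0(p)^2\le1,\qquad\sum_P\frac w{\varphi_t}=\sum_{p:\,a_t(p)b_t(p)>0}b_t(p)^2\le1. \tag{5}$$

Grouping walks by $(x_{j-1},x_j)=(p,q)$ gives

$$\sum_Pw\,\frac{\varphi_j}{\varphi_{j-1}}=\sum_{p,q}a_{j-1}(p)S(p,q)b_j(q)\cdot\frac{a_j(q)\,b_{j-1}(p)}{b_j(q)\,a_{j-1}(p)}\le W_j. \tag{6}$$

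The middle sum in (6) runs over the pairs with $a_{j-1}(p)S(p,q)b_j(q)>0$, and the last step uses $S(p,q)=S(q,p)$. Multiplying these bounds proves the lemma. ∎

### 3.3 Taking all layers equal to $\Omega$

This subsection recovers Theorem 1.1, with the equality conditions found in [Sağ18]. It is not needed for Theorems 1.2 and 1.3.

**Theorem 1.1** (restated). *If $k>t\ge1$ have the same parity, then $m_k^t\ge m_t^k$. Equality holds exactly in the following cases:*

- *$m_k=0$;*
- *$t$ is even and $u=v$ is an eigenvector of $S^2$;*
- *$t$ is odd, and $Su=\lambda v$ and $Sv=\lambda u$ for some $\lambda\ge0$.*

*Proof.* With every $V_i=\Omega$ we have $M=m_t$ and $W_j=m_{t+2}$. Lemma 3.1 gives $m_t^{1/t}\le m_{t+2}^{1/(t+2)}$, and we iterate. If $m_k=0$, this forces $m_t=0$. In the other two listed cases, equality follows by substitution.

Conversely, suppose $m_k^t=m_t^k>0$. Then $m_{t+2}^t=m_t^{t+2}>0$, so (4), (5) and (6) are all equalities.

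By (5), $\operatorname{supp}a_0\subseteq\operatorname{supp}b_0$. Suppose $\operatorname{supp}a_{j-1}\subseteq\operatorname{supp}b_{j-1}$ and $a_j(q)>0$. Choose $p$ with $a_{j-1}(p)S(p,q)>0$. The pair $(p,q)$ contributes a positive term to $W_j$, so equality in (6) forces $b_j(q)>0$. By induction, $\operatorname{supp}a_i\subseteq\operatorname{supp}b_i$ for all $i$. The same argument from the other end gives the reverse inclusions.

Equality in (4) makes each $\varphi_i$ constant. Hence $a_i=c_ib_i$ for some constants $c_i>0$, and

$$S^2b_1=Sb_0=a_1/c_0=\lambda^2b_1,\qquad\text{where }\lambda=\sqrt{c_1/c_0}.$$

Since $u=c_0Sb_1$, we get $S^2u=\lambda^2u$. So $v=S^tu/c_t$ is a positive multiple of $u$ when $t$ is even, and of $Su$ when $t$ is odd. Comparing norms gives $v=u$ in the first case. In the second it gives $Su=\lambda v$, and then $Sv=\lambda u$. ∎

## 4 Near log-convexity of $t\mapsto m_t$ along each parity

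### 4.1 Choosing the layers

**Lemma 4.1.** *For $t\ge2$ and $K>0$, there are layers $V_0,\dots,V_t$ such that $V_i\cap V_{i+2}=\emptyset$ for $0\le i\le t-2$ and*

$$M\ge m_t-Km_{t-2}-m_{t+2}/K.$$

*Proof.* Put $f_i=S^iu$ for $i\ge0$, and $f_{-1}=f_{-2}=0$. For $0\le i\le t$ define

$$h_i:=f_i-Kf_{i-2}-f_{i+2}/K,\qquad V_i:=\{p:h_i(p)>0\}.$$

If $p\in V_i$, then $f_{i+2}(p)<Kf_i(p)$. If $p\in V_{i+2}$, then $f_{i+2}(p)>Kf_i(p)$. Hence $V_i\cap V_{i+2}=\emptyset$.

Next, $h_0\le u$, and $h_i\le Sh_{i-1}$ for $i\ge1$. Indeed $h_i=Sh_{i-1}$ except at $i=2$, where $h_2=Sh_1-Ku$.

We show by induction that $a_i\ge h_i$. Outside $V_i$ we have $a_i=0\ge h_i$. On $V_0$ we have $a_0=u\ge h_0$. On $V_i$ with $i\ge1$, the nonnegativity of $S$ gives

$$a_i=Sa_{i-1}\ge Sh_{i-1}\ge h_i.$$

Since $v\ge0$, we conclude that $M=\langle v,a_t\rangle\ge\langle v,h_t\rangle=m_t-Km_{t-2}-m_{t+2}/K$. ∎

### 4.2 Combining the two lemmas

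*Proof of Theorem 1.3.* Take the layers of Lemma 4.1. For $j<j'$, the state at time $j+1$ lies in $V_{j-1}$ for a walk in $\mathcal W_j$, and in $V_{j+1}$ for a walk in $\mathcal W_{j'}$. So the sets $\mathcal W_1,\dots,\mathcal W_t$ are pairwise disjoint, and

$$W_1+\dots+W_t\le m_{t+2}.$$

Lemma 3.1 and the AM–GM inequality give $M^{t+2}\le(m_{t+2}/t)^t$. Together with the lower bound on $M$ in Lemma 4.1, this is (2).

Taking the infimum over $K$ in (2), we obtain

$$m_t\le2\sqrt{m_{t-2}m_{t+2}}+(m_{t+2}/t)^{t/(t+2)}. \tag{7}$$

If $m_{t+2}m_{t-2}<\delta m_t^2$, then (7) gives $(1-2\sqrt\delta)\,m_t\le(m_{t+2}/t)^{t/(t+2)}$. Raising both sides to the power $1+2/t$, which is at most $2$, gives (3). ∎

*Proof of Theorem 1.2.* Let $\delta=\frac14(1-2^{-\varepsilon/2})^2$. For every $t\ge2$ we have $(1-2\sqrt\delta)^2\,t=2^{-\varepsilon}t\ge t^{1-\varepsilon}$, so the theorem follows from (3). ∎

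## 5 Communication complexity

The right side of (2) is concave in $(m_{t-2},m_{t+2})$. This shortens Sağlam's reduction to the $k$-Hamming distance lower bound, which we repeat with explicit constants.

**Corollary 5.1.** *Let $k\ge2$. Suppose a public-coin protocol on inputs $x,y\in\{0,1\}^n$ communicates at most $c$ bits, including the output. Suppose it accepts at Hamming distance $k$ and rejects at distances $k\pm2$, each with error at most $\gamma$. If $\eta:=\gamma+\binom{k+2}2/n<1/3$, then*

$$2^c\ge(k/\eta)^{k/2}\,(1-3\eta)^{k/2+1}.$$

*Proof.* Let $S$ be the transition matrix of simple random walk on the cube. Choose $x$ uniformly, obtain $y$ from $x$ by $s$ steps of the walk, and let $p_s$ be the probability that the protocol accepts. The distance between $x$ and $y$ is $s$ except with probability at most $\binom s2/n$. Hence $p_k\ge1-\eta$ and $p_{k\pm2}\le\eta$.

For fixed coins, the accepted inputs split into at most $2^c$ rectangles. The probability of a rectangle $A\times B$ is $m_s$ for the vectors $u=2^{-n/2}\mathbf 1_A$ and $v=2^{-n/2}\mathbf 1_B$, which have norm at most $1$. Apply (2) with $K=1$, sum over the rectangles, and average over the coins. By concavity of $z\mapsto z^{k/(k+2)}$,

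$$p_k\le p_{k-2}+p_{k+2}+2^{2c/(k+2)}\,(p_{k+2}/k)^{k/(k+2)}.$$

Substituting the bounds on $p_k$ and $p_{k\pm2}$ and rearranging proves the claim. ∎

## 6 Discussion

Inequality (7) bounds $m_t$ by two terms, one corresponding to log-convexity and one to the path (1). The coefficient of the second term is optimal, by that example. The coefficient $2$ of the first term cannot be lowered below $1$, as one sees by taking $|\Omega|=1$, $S=1$ and $t\to\infty$. We do not know its best value.
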